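\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\LI}{L^\infty(\G)}
\newcommand{\LT}{L^2(\G)}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ten}{\otimes}
\newcommand{\ad}{\triangleright}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

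\begin{document}

\title[Invariant subalgebra rigidity]{Invariant subalgebra rigidity for compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the subalgebras of $C(\G)$ and $\LI$ which are invariant under the adjoint action of the discrete dual of a compact quantum group $\G$. We prove that every invariant von Neumann subalgebra is a coset space $L^\infty(\G/\HH)$ whenever $\G$ is of Kac type, $C(\G)$ has a unique trace and $\LI$ is solid. This covers $O_N^+$ for $N\geq3$ and $S_N^+$ for $N\geq 8$. For a free product of two non-trivial compact quantum groups, not both equal to $\Z_2$, we obtain the same classification for von Neumann subalgebras and for $C^*$-subalgebras, without assuming that $\G$ is of Kac type or that the subalgebra admits a conditional expectation.
\end{abstract}
\maketitle

\section{Introduction}

For many discrete groups $\Gamma$, the only von Neumann subalgebras of $L(\Gamma)$ that are invariant under conjugation by $\Gamma$ are those generated by normal subgroups. This was proved for higher rank lattices by Kalantar and Panagopoulos \cite{KP}, for torsion-free non-amenable hyperbolic groups by Amrutam and Jiang \cite{AJ1}, who named the property \emph{invariant subalgebra rigidity}, and for icc acylindrically hyperbolic groups by Chifan, Das and Sun \cite{CDS} (see \cite{AJ2,AKP} for reduced $C^*$-algebras). The published results that we know of all concern classical groups. In this note we take up the problem for discrete quantum groups.

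If $\G$ is a compact quantum group, then the coset space $L^\infty(\G/\HH)$ is invariant under the adjoint action of the dual $\widehat\G$ for every closed quantum subgroup $\HH$, normal or not. The problem is thus to decide whether every invariant subalgebra is a coset space. We show that this is so when $\G$ is of Kac type and $C(\G)$ has a unique trace, provided that $\LI$ is solid or that the adjoint representation is tempered modulo the compact operators. In particular, the invariant von Neumann subalgebras of $L^\infty(O_N^+)$, $N\geq3$, and of $L^\infty(S_N^+)$, $N\geq8$, correspond bijectively to the closed quantum subgroups, and the non-trivial ones are irreducible subfactors. Along the way we find that uniqueness of the trace alone rules out non-trivial amenable invariant subalgebras, which for groups is due to Amrutam, Hartman and Oppelmayer \cite{AHO}. We then solve the problem for all free products other than $\Z_2*\Z_2$, Kac or not, at the level of both $\LI$ and $C(\G)$. We do not settle it for all compact Kac algebras with a unique trace (see Remark \ref{r:open}).

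\section{Compact quantum groups}

We refer to \cite{NT,Wo} for the facts recalled in this section. Let $\G$ be a compact quantum group, with Hopf $*$-algebra $(\A,\Delta,\epsilon,S)$ and Haar state $h$. We write $\Delta(a)=a_{(1)}\ten a_{(2)}$, with the summation suppressed. The norm closure and the weak closure of $\A$ on the GNS space $\LT$ of $h$ are denoted by $C(\G)$ and $\LI$. The state $h$ is faithful on $\LI$. We regard $\LI$ as a subspace of $\LT$, with $\norm{x}_2=h(x^*x)^{1/2}$. We say that $\G$ is of \emph{Kac type} if $h$ is a trace. In that case $S$ extends to an involutive $*$-anti-automorphism of $\LI$ preserving $h$.

Let $\Irr(\G)$ be a complete set of irreducible unitary representations $u\in\A\ten B(H_u)$, and let $e$ be the trivial one. For $I\subseteq\Irr(\G)$, we let $\A_I$ be the span of the coefficients $u_{ij}$ of the members of $I$. Each $H_u$ has an orthonormal basis for which
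\begin{equation}\label{e:PW}
h(u_{kl}^*u_{ij})=\frac{\delta_{ik}\delta_{jl}}{\lm_id},\qquad h(u_{ij}u_{kl}^*)=\frac{\delta_{ik}\delta_{jl}\lm_j}{d},
\end{equation}
where $\lm_i>0$ and $d=\sum_i\lm_i=\sum_i\lm_i^{-1}$ depend on $u$. The spaces $\A_u$ are mutually orthogonal for both of the inner products $h(y^*x)$ and $h(xy^*)$. For either one, the orthogonal projection of $x\in\LI$ onto $\A_u$ is the \emph{component}
\begin{equation}\label{e:comp}
x_u=d\sum_{i,j}\lm_i\,h(u_{ij}^*x)\,u_{ij},
\end{equation}
and $x$ is determined by its components.

By (\ref{e:PW}) we have $h(xu_{ij}^*)=\lm_i\lm_jh(u_{ij}^*x)$ for $x\in\LI$. The elements $a\in\A$ are analytic for the modular group of $h$, so there are $\sigma(a)\in\A$ and $C_a\geq 0$ such that
\begin{equation}\label{e:KMS}
h(ax)=h(x\sigma(a)),\qquad h(ax^*xa^*)\leq C_a\,h(x^*x),\qquad x\in\LI.
\end{equation}
Define states on $B(H_u)$ by $\psi_u(T)=d^{-1}\sum_i\lm_i^{-1}T_{ii}$ and $\psi_u'(T)=d^{-1}\sum_i\lm_iT_{ii}$. If $u\ten v$ is irreducible, then $\psi_{u\ten v}=\psi_u\ten\psi_v$. For $Z\in\LI\ten B(H_u)$ we have
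\begin{equation}\label{e:stat}
(h\ten\psi_u)(uZu^*)=\sum_{i,k,l}\frac{\lm_l}{d}\,h(u_{il}^*u_{ik}Z_{kl})=(h\ten\psi_u')(Z).
\end{equation}

The \emph{adjoint action} of the discrete dual $\widehat\G$ on $\LI$ is given by the homomorphisms
$$\al_u(x)=u(x\ten1)u^*\in\LI\ten B(H_u),\qquad u\in\Irr(\G).$$
The entries of $\al_u(x)$ are the elements $u_{ij}\ad x$, where $a\ad x=a_{(1)}xS(a_{(2)})$ for $a\in\A$.

In order to treat two settings at once, we let $\M$ denote either $C(\G)$ or $\LI$. The word \emph{closed} then refers to the norm topology or to the weak* topology, respectively. An \emph{invariant subalgebra} of $\M$ is a closed unital $*$-subalgebra $A$ with $\A\ad A\subseteq A$. When $\G$ is the dual of a discrete group, this is invariance under conjugation.

A \emph{closed quantum subgroup} $\HH$ of $\G$ is given by a surjective morphism $\pi$ from $\A$ onto the Hopf $*$-algebra of $\HH$. Subgroups with the same kernel are identified. Put
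$$\A^{\HH}=\{a\in\A\mid(\id\ten\pi)\Delta(a)=a\ten1\}.$$
Its closure $\M^{\HH}$ in $\M$ is the \emph{coset space} $C(\G/\HH)$ or $L^\infty(\G/\HH)$. It is invariant, because for $a\in\A$ and $b\in\A^\HH$,
$$(\id\ten\pi)\Delta(a\ad b)=a_{(1)}bS(a_{(4)})\ten\pi(a_{(2)}S(a_{(3)}))=(a\ad b)\ten1.$$
The map $E_\HH=(\id\ten h_\HH\pi)\Delta$ extends to an $h$-preserving conditional expectation from $\M$ onto $\M^\HH$ (see \cite{To}), which commutes with each of the maps $x\mapsto x_u$. Since $h_\HH\pi=\epsilon E_\HH$ on $\A$ and $\ker\pi=\{a\mid h_\HH\pi(a^*a)=0\}$, the subgroup $\HH$ is determined by $\M^\HH$. In particular, $\M^\HH=\C1$ only for $\HH=\G$.

\section{Invariant Subalgebras}

Let $A$ be a closed unital $*$-subalgebra of $\M$. We say that $A$ has the \emph{averaging property} if, for every $k\geq1$ and every closed $A$-subbimodule $\X$ of the direct sum $\M^{\oplus k}$,
$$(b_1,\dots,b_k)\in\X\quad\Longrightarrow\quad(h(b_1)1,\dots,h(b_k)1)\in\X.$$
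Both of our classification theorems rest on the following criterion. Its first step adapts to quantum groups an observation of Chifan and Das \cite{CD}: for an invariant von Neumann subalgebra $N\subseteq L(\Gamma)$, the element $u_g^*E_N(u_g)$ commutes with $N$. Its second step is in the spirit of the descriptions of coset spaces by Takeuchi \cite{Ta} and Tomatsu \cite{To}.

\begin{prop}\label{p:criterion}
Let $\G$ be a compact quantum group and let $A\subseteq\M$ be an invariant subalgebra with the averaging property. Then $A=\M^\HH$ for a closed quantum subgroup $\HH$ of $\G$.
\end{prop}

\begin{proof}
For $u\in\Irr(\G)$, let $V_u$ be the space of vectors $\eta\in H_u$ such that $\sum_ku_{ik}\eta_k\in A$ for all $i$. Let $\B\subseteq A\cap\A$ be the span of all of these elements $\sum_ku_{ik}\eta_k$. Note that $\Delta(\B)\subseteq\A\ten\B$.

Since $u(x\ten1)=\al_u(x)u$ and $A$ is invariant, the space
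$$\X_u=\{Z\in\M\ten B(H_u)\mid uZ\in A\ten B(H_u)\}$$
is a closed bimodule over $A\ten1$. It contains $u^*(x\ten1)$ for every $x\in A$, and hence also $1\ten(h\ten\id)(u^*(x\ten1))$. This says that the vector $(h(u_{jk}^*x))_k$ lies in $V_u$ for every $j$. By (\ref{e:comp}), all components of $x$ belong to $\B$. In particular, $\B=A\cap\A$ is a unital $*$-subalgebra satisfying $\A\ad\B\subseteq\B$.

Let $\B^+=\B\cap\ker\epsilon$. The identity $ab=(a_{(1)}\ad b)a_{(2)}$ gives $\A\B^+\subseteq\B^+\A$, and taking adjoints gives the reverse inclusion. Thus $J=\B^+\A$ is a two-sided $*$-ideal contained in $\ker\epsilon$. For $b\in\B^+$ we have
$$\Delta(b)\in b\ten1+\A\ten\B^+,\qquad S(b)=S(b_{(1)})(\epsilon(b_{(2)})1-b_{(2)})\in\A\B^+,$$
so $J$ is a Hopf $*$-ideal. The quotient map $\pi:\A\to\A/J$ therefore defines a closed quantum subgroup $\HH$, and $\B\subseteq\A^\HH$.

Let $e_u$ be the orthogonal projection of $H_u$ onto $V_u$, and define a functional $\phi$ on $\A$ by $(\phi\ten\id)(u)=e_u$. By (\ref{e:PW}), the map $E=(\id\ten\phi)\Delta$ is the orthogonal projection of $\A$ onto $\B$ in $\LT$. As $\B$ is a $*$-algebra, $E(ba)=bE(a)$ for $b\in\B$ and $a\in\A$. Hence $\phi=\epsilon E$ vanishes on $J$ and factors through $\pi$. It follows that $E(a)=a$ for all $a\in\A^\HH$, so that $\B=\A^\HH$ and $\M^\HH\subseteq A$. Finally, if $x\in A$, then $x$ and $E_\HH(x)$ have the same components, whence $x\in\M^\HH$.
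\end{proof}

For the rest of this section $\G$ is of Kac type. We write $E_N$ for the $h$-preserving conditional expectation onto a von Neumann subalgebra $N\subseteq\LI$. For groups, the state in the next lemma is the character $g\mapsto\tau(u_g^*E_N(u_g))$ used by Jiang and Zhou \cite{JZ} and by Dudko and Jiang \cite{DJ}.

\begin{lem}\label{l:trace}
Let $\G$ be of Kac type and let $N\subseteq\LI$ be an invariant subalgebra. Then
$$\phi_N(a)=h(S(a_{(1)})E_N(a_{(2)})),\qquad a\in\A,$$
is a tracial state on $\A$, and $\phi_N=h$ only if $N=\C1$. If $N$ is amenable, then $\phi_N$ extends to a tracial state on $C(\G)$.
\end{lem}

\begin{proof}
Write $E=E_N$. The functional $\omega(x\ten y^\op)=h(E(x)E(y))$ is positive on the algebraic tensor product $\LI\odot\LI^\op$. Indeed, for $z=\sum_ix_i\ten y_i^\op$ the number
$$\omega(z^*z)=\sum_{i,j}h(E(x_i^*x_j)E(y_jy_i^*))$$
is the trace of a product of two positive matrices over $N$. The map $\theta(a)=a_{(2)}\ten S(a_{(1)})^\op$ is a unital $*$-homomorphism and $\phi_N=\omega\circ\theta$, so $\phi_N$ is a state.

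If $N$ is amenable, then $x\ten y^\op\mapsto h(xy)$ is contractive on $N\ten_{\min}N^\op$ \cite{Co}, and hence $\omega$ is contractive for the minimal tensor norm. Since $\norm{\theta(a)}_{\min}\leq\norm{a}$, the state $\phi_N$ then extends to $C(\G)$.

For $u\in\Irr(\G)$, put $X=(E\ten\id)(u)$. Then $(\phi_N\ten\id)(u)=(h\ten\id)(X^*X)$. So if $\phi_N=h$, then $E$ vanishes on $\A_u$ for all $u\neq e$, and $N=\C1$.

It remains to prove that $\phi_N$ is a trace. Since $h$ is tracial and $S^2=\id$, we have $h(y(a\ad x))=h((S(a)\ad y)x)$ for $x,y\in\LI$. Taking $y\in N$ and using invariance, we get $E(a\ad x)=a\ad E(x)$. As $\Delta(a\ad b)=a_{(1)}b_{(1)}S(a_{(3)})\ten(a_{(2)}\ad b_{(2)})$, it follows that
\begin{align*}
\phi_N(a\ad b)&=h\big(a_{(4)}S(b_{(1)})S(a_{(1)})a_{(2)}E(b_{(2)})S(a_{(3)})\big)\\
&=h\big(S(a_{(1)})a_{(2)}S(b_{(1)})E(b_{(2)})\big)=\epsilon(a)\phi_N(b).
\end{align*}
Because $S^2=\id$, we also have $ab=a_{(1)}\ad(ba_{(2)})$. Therefore $\phi_N(ab)=\phi_N(ba)$.
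\end{proof}

The relative commutant of an invariant subalgebra need not be invariant, but it becomes so after applying the antipode.

\begin{lem}\label{l:commutant}
Let $\G$ be of Kac type, let $N\subseteq\LI$ be an invariant subalgebra, and let $P=N'\cap\LI$. Then $S(P)$ and $P'\cap\LI$ are invariant.
\end{lem}

\begin{proof}
Let $y\in P$ and $u\in\Irr(\G)$. Since $y\ten1$ commutes with $\al_u(N)$, the element $u^*(y\ten1)u$ commutes with $N\ten1$, so its entries $\sum_ku_{ki}^*yu_{kj}$ lie in $P$. Applying $S$ to these entries, we find $\sum_ku_{jk}^*S(y)u_{ik}=u_{ji}^*\ad S(y)$ in $S(P)$. Thus $S(P)$ is invariant. If $x\in P'\cap\LI$, then $x\ten1$ commutes with $u^*(y\ten1)u$, so $\al_u(x)$ commutes with $y\ten1$. Thus $P'\cap\LI$ is invariant.
\end{proof}

We can now dispose of the amenable case, extending \cite{AHO} for groups with trivial amenable radical.

\begin{prop}\label{p:amenable}
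Let $\G$ be of Kac type, and suppose that $h$ is the only tracial state on $C(\G)$. If an invariant subalgebra $N\subseteq\LI$ has a non-zero amenable direct summand, then $N=\C1$.
\end{prop}

\begin{proof}
Let $z\neq0$ be the largest central projection of $N$ for which $Nz$ is amenable. For $u\in\Irr(\G)$, the map $x\mapsto\al_u(x)(z\ten1)$ is a normal $*$-homomorphism from $N(1-z)$ into the finite amenable algebra $Nz\ten B(H_u)$. Its image is amenable and is isomorphic to a direct summand of $N(1-z)$, so it is zero. Hence $z\ten1\leq\al_u(z)$. These two projections are unitarily equivalent in a finite von Neumann algebra, so they are equal. It follows that $z$ is central in $\LI$. Uniqueness of the trace forces $\LI$ to be a factor, so $z=1$ and $N$ is amenable. By Lemma \ref{l:trace}, $\phi_N$ is a tracial state on $C(\G)$. Hence $\phi_N=h$ and $N=\C1$.
\end{proof}

Recall that $\LI$ is \emph{solid} if the relative commutant of every diffuse von Neumann subalgebra is amenable \cite{Oz}. The formula $\rho(a)x=a\ad x$ defines the \emph{adjoint representation} of $\A$ on $\LT$. We call $\rho$ \emph{essentially tempered} if
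$$\norm{\rho(a)}_{\mathrm{ess}}\leq\norm{a}_{C(\G)},\qquad a\in\A,$$
where $\norm{\cdot}_{\mathrm{ess}}$ is the norm in the Calkin algebra. This holds if $\widehat\G$ has the Akemann--Ostrand property. It also holds if the restriction of $\rho$ to $\LT\ominus\C1$ is weakly contained in the regular representation. Our use of weakly null unitaries in case (b) below follows Ozawa \cite{Oz}.

\begin{thrm}\label{t:Kac}
Let $\G$ be a compact quantum group of Kac type such that $h$ is the only tracial state on $C(\G)$. Suppose that
\begin{enumerate}[\rm(a)]
\item $\LI$ is solid, or
\item the adjoint representation is essentially tempered.
\end{enumerate}
Then $\HH\mapsto L^\infty(\G/\HH)$ is a bijection from the closed quantum subgroups of $\G$ onto the invariant von Neumann subalgebras of $\LI$. Moreover, $L^\infty(\G/\HH)'\cap\LI=\C1$ whenever $\HH\neq\G$.
\end{thrm}

\begin{proof}
Let $N\neq\C1$ be an invariant subalgebra, and put $P=N'\cap\LI$ and $Q=P'\cap\LI$. Then $Q\supseteq N$, and $Q$ is invariant by Lemma \ref{l:commutant}. We claim that $P$ is not diffuse.

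Suppose that it is. In case (a), $Q$ is amenable, which contradicts Proposition \ref{p:amenable}. In case (b), fix $a\in\A$ and $\ep>0$. For $x_1,\dots,x_k\in\LI$, the tuple $(E_Q(x_l))_l$ lies in the $\norm{\cdot}_2$-closed convex hull of the tuples $(yx_ly^*)_l$, where $y$ runs over the unitaries of $P$. Conjugation by a unitary of $P$ is isometric and fixes $Q$. Hence there are finitely many unitaries $y_i\in P$ and convex coefficients $c_i$ such that
$$\Big|\phi_Q(a)-\sum_ic_i\,h\big(S(a_{(1)})(vy_i)a_{(2)}(vy_i)^*\big)\Big|<\ep$$
for every unitary $v\in P$. Since $h\circ S=h$, we have
$$h(S(a_{(1)})ya_{(2)}y^*)=\langle\rho(S(a))S(y),S(y)\rangle,\qquad y\in\LI.$$
As $P$ is diffuse, we may let $v$ run through a weakly null sequence of unitaries. The unit vectors $S(vy_i)$ then tend weakly to $0$ in $\LT$, so that
$$|\phi_Q(a)|\leq\norm{\rho(S(a))}_{\mathrm{ess}}+\ep\leq\norm{S(a)}+\ep=\norm{a}+\ep.$$
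Thus $\phi_Q$ extends to a tracial state on $C(\G)$. Then $\phi_Q=h$, and Lemma \ref{l:trace} gives $Q=\C1$, a contradiction. This proves the claim.

It follows that the invariant subalgebra $S(P)$ has a minimal projection, and hence a non-zero type I direct summand. By Proposition \ref{p:amenable}, $P=\C1$, that is, $E_P=h(\cdot)1$. Consequently, for $b_1,\dots,b_k\in\LI$, the tuple $(h(b_l)1)_l$ lies in the weak* closed convex hull of the tuples $(vb_lv^*)_l$, where $v$ runs over the unitaries of $N$. So $N$ has the averaging property, and Proposition \ref{p:criterion} shows that $N$ is a coset space. Injectivity of the correspondence was noted in Section 2.
\end{proof}

\begin{cor}\label{c:examples}
The conclusions of Theorem \ref{t:Kac} hold for the free orthogonal quantum group $O_N^+$ when $N\geq3$. They also hold for the quantum automorphism group of a finite-dimensional $C^*$-algebra of dimension at least $8$ equipped with its canonical trace, and in particular for $S_N^+$ when $N\geq8$.
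\end{cor}

\begin{proof}
These quantum groups are of Kac type, their reduced $C^*$-algebras have a unique tracial state, and their von Neumann algebras are solid. This is due to Vaes and Vergnioux \cite[\S7]{VV} for $O_N^+$, and to Brannan \cite{Br} for quantum automorphism groups.
\end{proof}

\section{Free Products}

Let $\G_1$ and $\G_2$ be non-trivial compact quantum groups, not necessarily of Kac type, and let $\G$ be their free product in the sense of Wang \cite{Wa}. A compact quantum group with exactly two irreducible representations is $\Z_2$, since the dimension $n$ of the non-trivial one satisfies $n^2=1+mn$ for an integer $m$. We exclude the case $\G_1=\G_2=\Z_2$, so we may assume that $|\Irr(\G_1)|\geq3$.

We will show that every non-trivial invariant subalgebra has the averaging property. The method is that of Powers \cite{Po}, which was brought to quantum groups by Banica \cite{Ba} (see also \cite{ASV}). The difference is that here the averaging has to be carried out by elements of the given subalgebra. For group $C^*$-algebras, Fourier coefficients are extracted from invariant subalgebras in \cite{AKP}.

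By \cite{Wa}, $\Irr(\G)$ consists of the words whose letters are non-trivial irreducible representations taken alternately from $\G_1$ and $\G_2$, a word being the tensor product of its letters. Let $|v|$ be the length of $v$. The fusion rules show that every irreducible constituent of $v\ten w$ arises in the following way: one writes $v=v'g$ and $w=\bar gw'$, and forms $v'w'$, merging the two letters at the junction into one non-trivial letter of their common factor if they come from the same factor.

Let $\W$ be the set of non-empty words that begin and end with a letter from $\G_1$. Note that $\overline{\W}=\W$. Fix distinct letters $s,s'$ from $\G_1$ and a letter $q$ from $\G_2$, and put
$$w_n=s'qsqsq\cdots\ \ (n\text{ letters}),\qquad r_i=q(sq)^is'q,\qquad n,i\geq1.$$
For $g\in\W$, the tensor product $r_i\ten g\ten\bar r_i$ is the word $r_ig\bar r_i$.

\begin{lem}\label{l:words}
\begin{enumerate}[\rm(i)]
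\item If $|v|\leq L$ and $n\geq2L+2$, then every constituent of $w_n\ten v\ten\bar w_n$ lies in $\W\cup\{e\}$.
\item Every non-trivial constituent of $\bar w_n\ten w_n$ ends with a letter from $\G_1$ if $n$ is odd, and from $\G_2$ if $n$ is even.
\item If $Z_i\in\A_{r_i\W\bar r_i}\ten M_k(\C)$ for $1\leq i\leq m$, then $\norm{\sum_iZ_i}\leq2\sqrt m\,\max_i\norm{Z_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A constituent $z$ of $w_n\ten v$ has length at most $n+L$ and agrees with $w_n$ in its first $n-L-1\geq L+1$ letters. A constituent of $z\ten\bar w_n$ arises from decompositions $z=z_0g$ and $w_n=w_0g$. If $z_0$ and $w_0$ are both non-empty, it lies in $\W$. If $z_0$ is empty, then $g$ begins with $s'$. This letter occurs in $w_n$ only in the first position, so $w_0$ is empty as well. If $w_0$ is empty, then $s'$ occurs in $z$ in position $|z_0|+1\leq L+1$, so $z_0$ is empty as well. In the last two cases the constituent is $e$.

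(ii) In a non-trivial constituent the two uncancelled parts have the same positive length. So its last letter comes from the same factor as the last letter of $w_n$.

(iii) Let $D_i$ be the set of words beginning with $r_i$. These sets are pairwise disjoint, so the projections $p_i$ of $\LT\ten\C^k$ onto the closures of $\A_{D_i}\ten\C^k$ are mutually orthogonal. If $g\in\W$ and $z\notin D_i$, then fewer than $|r_i|$ letters of $z$ can cancel in $r_ig\bar r_i\ten z$, so all constituents lie in $D_i$. Hence $Z_i=p_iZ_i+(1-p_i)Z_ip_i$. The operators $p_iZ_i$ have orthogonal ranges, and so do the adjoints of the operators $(1-p_i)Z_ip_i$. Each of the two resulting sums therefore has norm at most $\sqrt m\max_i\norm{Z_i}$.
\end{proof}

For a finite row $x=(x_j)$ of elements of $\LI$, we write $xx^*=\sum_jx_jx_j^*$, $\norm{x}=\norm{xx^*}^{1/2}$ and $|x|_h=h(xx^*)^{1/2}$. A row $y$ is called \emph{reduced} if its entries lie in $\A_\W$ and $yy^*\in1+\A_\W$.

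\begin{lem}\label{l:rows}
Let $A\neq\C1$ be an invariant subalgebra of $\M$. There is a constant $K$ with the following property. For every $\ep>0$ there are a row $x$ with entries in $A$ and a reduced row $y$ of the same length such that $\norm{x},\norm{y}\leq K$, and
$$\norm{x-y}<\ep\ \text{ if }\M=C(\G),\qquad|x-y|_h<\ep\ \text{ if }\M=\LI.$$
\end{lem}

\begin{proof}
Choose $a\in A$ of norm one and $v\neq e$ with $\delta=|a_v|_h>0$. Choose $a'\in\A$ with $\norm{a'}\leq1$ as close to $a$ as we please, in norm if $\M=C(\G)$, and in $|\cdot|_h$ if $\M=\LI$ (by Kaplansky's density theorem). We may assume that $|a'_v|_h\geq\delta/2$.

Let $L$ bound the lengths of the words occurring in $a'$ and in $a'a'^*$. Take $w=w_n$ with $n\geq2L+2$, where the parity of $n$ is such that $w$ and $v$ end with letters from different factors. Put
$$\mu=(h\ten\id)\al_w(a'),\qquad X=\al_w(a)-1\ten\mu,\qquad Y=\al_w(a')-1\ten\mu.$$
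Then $\norm{X},\norm{Y}\leq2$, and $X$ has entries in $A$. By Lemma \ref{l:words}(i), the entries of $Y$ lie in $\A_\W$. Expanding $YY^*$ and applying the same lemma to $\al_w(a'a'^*)$, we see that the entries of $YY^*$ lie in $\C1+\A_\W$.

By Lemma \ref{l:words}(ii), $v$ is not contained in $\bar w\ten w$. Equivalently, $e$ is not contained in $w\ten v\ten\bar w$, so $(h\ten\id)\al_w(a'_v)=0$. Let $\omega=h\ten\psi_w$, and recall from (\ref{e:stat}) that $\omega\circ\al_w=h$. Then
$$\omega(\al_w(a'_v)Y^*)=h(a_v'a'^*)=|a'_v|_h^2,$$
and the Cauchy--Schwarz inequality gives $\kappa:=\omega(YY^*)\geq|a'_v|_h^2\geq\delta^2/4$.

Let $x$ and $y$ be the rows, indexed by pairs $(i,j)$, with entries $(\kappa\lm_id)^{-1/2}X_{ij}$ and $(\kappa\lm_id)^{-1/2}Y_{ij}$, where $\lm_i$ and $d$ are those of $w$. Then $yy^*=\kappa^{-1}(\id\ten\psi_w)(YY^*)$, so $y$ is reduced, and $\norm{x},\norm{y}\leq K:=4/\delta$. Finally, $X-Y=\al_w(a-a')$ gives $\norm{x-y}\leq2\delta^{-1}\norm{a-a'}$ and $|x-y|_h\leq2\delta^{-1}|a-a'|_h$.
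\end{proof}

To a row $x$ and $u\in\Irr(\G)$ we associate the completely positive map
$$T_u^x(b)=\sum_j(\id\ten\psi_u)\big(\al_u(x_j)(b\ten1)\al_u(x_j)^*\big),\qquad b\in\LI.$$
Its completely bounded norm is at most $\norm{x}^2$. If the entries of $x$ lie in an invariant subalgebra $A$, then $T_u^x$ is a finite sum of maps $b\mapsto aba^*$ with $a\in A$. The point of the next lemma is that its estimates are uniform in $u$.

\begin{lem}\label{l:uniform}
Let $x$ and $y$ be rows of the same length with $\norm{x},\norm{y}\leq K$. For all $u\in\Irr(\G)$, $b\in\LI$ and $c\in\A$,
\begin{enumerate}[\rm(i)]
\item $\norm{T_u^x(b)-T_u^y(b)}\leq2K\norm{x-y}\norm{b}$;
\item $|h(c\,T_u^x(b))-h(c\,T_u^y(b))|\leq K(\norm{c}+\norm{\sigma(c)})\,|x-y|_h\norm{b}$;
\item if the entries of $y$ lie in $\A$, then $\norm{T_u^y(b)}_2\leq C\norm{b}_2$, where $C$ depends only on $K$ and $y$.
\end{enumerate}
\end{lem}

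\begin{proof}
Let $X=(\al_u(x_j))_j$ and $Y=(\al_u(y_j))_j$. Then
$$T_u^x(b)-T_u^y(b)=(\id\ten\psi_u)\big((X-Y)bX^*\big)+(\id\ten\psi_u)\big(Yb(X-Y)^*\big),$$
which gives (i). For (ii), use (\ref{e:KMS}) to move $c$ to the right of the first term. Then apply the Cauchy--Schwarz inequality for $h\ten\psi_u$ to both terms, noting that $(h\ten\psi_u)((X-Y)(X-Y)^*)=|x-y|_h^2$ by (\ref{e:stat}).

For (iii), put $b'=(\id\ten\psi'_u)(u^*(b^*b\ten1)u)$. Then $b'\geq0$, and (\ref{e:stat}) gives $h(b')=\norm{b}_2^2$. By the Kadison--Schwarz inequality, (\ref{e:stat}) and (\ref{e:KMS}),
\[
\norm{T_u^y(b)}_2^2\leq K^2h(T_u^y(b^*b))=K^2\sum_jh(y_jb'y_j^*)\leq K^2\sum_jC_{y_j}\norm{b}_2^2.\qedhere
\]
\end{proof}

Put $t_n=\bar w_n$. Each tensor product $t_n\ten r_i$ is a word $t_nr_i$, hence irreducible. For $b\in\LI$ define
$$\mu_n(b)=(h\ten\id)(t_n^*(b\ten1)t_n),\qquad\Phi_n(b)=(\id\ten\psi_{t_n})\big(t_n(1\ten\mu_n(b))t_n^*\big).$$
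In the Kac case $\Phi_n(b)=h(b)1$. In general $\Phi_n(b)$ need not be a scalar, which is why the proof of Proposition \ref{p:averaging} takes two steps.

\begin{lem}\label{l:Powers}
Let $y$ be a reduced row with $\norm{y}\leq K$, and let $b\in\A$ involve only words of length at most $L$. For $n\geq2L+2$ and $m\geq1$,
$$\Big\lVert\frac1m\sum_{i=1}^mT^y_{t_nr_i}(b)-\Phi_n(b)\Big\rVert\leq\frac{2(K^2+1)\norm{b}}{\sqrt m}.$$
\end{lem}

\begin{proof}
Write $t=t_n$, $\mu=\mu_n(b)$ and $\beta=t^*(b\ten1)t$. By Lemma \ref{l:words}(i), $\beta-1\ten\mu$ has entries in $\A_\W$. Directly from the definitions,
$$T_{tr_i}^y(b)=(\id\ten\psi_t)\big(t\,(T^y_{r_i}\ten\id)(\beta)\,t^*\big).$$
Put $Z_i=(T_{r_i}^y\ten\id)(\beta)-1\ten\mu$. Then $\norm{Z_i}\leq(K^2+1)\norm{b}$, and
$$Z_i=(\id\ten\psi_{r_i})\al_{r_i}(yy^*-1)\ten\mu+(T_{r_i}^y\ten\id)(\beta-1\ten\mu).$$
The entries of the first term involve only words $r_ig\bar r_i$, and those of the second only words $r_i(g\bar r_ig'r_ig'')\bar r_i$, with $g,g',g''\in\W$. No cancellation occurs in these products, and they all belong to $r_i\W\bar r_i$. By Lemma \ref{l:words}(iii), $\norm{m^{-1}\sum_iZ_i}\leq2(K^2+1)\norm{b}/\sqrt m$. Now apply the contraction $Z\mapsto(\id\ten\psi_t)(tZt^*)$.
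\end{proof}

\begin{prop}\label{p:averaging}
Every invariant subalgebra $A\neq\C1$ of $\M$ has the averaging property.
\end{prop}

\begin{proof}
We first identify $\Phi_n$. Let $t=t_n$ and $b\in\A$. Apply $(h\ten\id)\Delta\ten\id$ to $t^*(b\ten1)t$. Since $(\Delta\ten\id)(t)=t_{13}t_{23}$, invariance of $h$ gives
$$t^*\big(b_{(2)}\ten\mu_n(b_{(1)})\big)t=1\ten\mu_n(b).$$
Hence $\Phi_n=(\omega_n\ten\id)\Delta$, where $\omega_n=\psi_t\circ\mu_n$ is a normal state. So $\Phi_n$ is a unital completely positive map which preserves $h$ and each $\A_v$. It vanishes on $\A_v$ unless $v$ is contained in $t\ten\bar t=\bar w_n\ten w_n$.

Let $\Psi_1$ and $\Psi_2$ be point-weak* cluster points of the sequences $(\Phi_{2n+1})$ and $(\Phi_{2n})$. They are unital, completely positive and $h$-preserving, hence contractive for $\norm{\cdot}_2$. They preserve each $\A_v$, and therefore $C(\G)$. By Lemma \ref{l:words}(ii), $\Psi_j$ vanishes on $\A_v$ unless $v=e$ or $v$ ends with a letter from $\G_j$. Consequently $\Psi_1\Psi_2=h(\cdot)1$ on $\A$, and so on $\LI$. It therefore suffices to show that a closed $A$-subbimodule $\X\subseteq\M^{\oplus k}$ is stable under $\Psi_j$, applied entrywise, for $j=1,2$.

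Fix $(b_1,\dots,b_k)\in\X$ and $\ep>0$, and take $K$, $x$ and $y$ from Lemma \ref{l:rows}. Choose $b_1',\dots,b_k'\in\A$ as follows. If $\M=C(\G)$, we require $\norm{b_l-b_l'}<\ep$. If $\M=\LI$, we require $(1+C)\norm{b_l-b_l'}_2<\ep$, where $C$ is the constant of Lemma \ref{l:uniform}(iii) for the row $y$.

The elements $\Phi_n(b_l')$ stay in a fixed finite-dimensional space. So there are arbitrarily large $n$ with $\norm{\Phi_n(b_l')-\Psi_j(b_l')}<\ep$ for all $l$. By Lemma \ref{l:Powers} we can then choose $n$ and $m$ such that the maps
$$T^x=\frac1m\sum_{i=1}^mT^x_{t_nr_i},\qquad T^y=\frac1m\sum_{i=1}^mT^y_{t_nr_i}$$
satisfy $\norm{T^y(b_l')-\Psi_j(b_l')}<2\ep$ for all $l$. The tuple $(T^x(b_l))_l$ lies in $\X$.

If $\M=C(\G)$, Lemma \ref{l:uniform}(i) gives
$$\norm{T^x(b_l)-\Psi_j(b_l)}\leq(2K\norm{b_l}+K^2+3)\,\ep.$$
If $\M=\LI$, parts (ii) and (iii) of the same lemma give
$$|h(c\,T^x(b_l))-h(c\,\Psi_j(b_l))|\leq\big(K(\norm{c}+\norm{\sigma(c)})\norm{b_l}+3\norm{c}\big)\,\ep,\qquad c\in\A.$$
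In the latter case, note that $\norm{T^x(b_l)}\leq K^2\norm{b_l}$ and that the functionals $h(c\,\cdot)$ are norm dense in the predual of $\LI$. As $K$ does not depend on $\ep$, in both cases we may let $\ep\to0$ and conclude that $(\Psi_j(b_l))_l\in\X$.
\end{proof}

\begin{thrm}\label{t:free}
Let $\G$ be the free product of two non-trivial compact quantum groups, not both equal to $\Z_2$. Then
$$\HH\mapsto C(\G/\HH)\qquad\text{and}\qquad\HH\mapsto L^\infty(\G/\HH)$$
are bijections from the closed quantum subgroups of $\G$ onto the invariant unital $C^*$-subalgebras of $C(\G)$ and onto the invariant von Neumann subalgebras of $\LI$, respectively.
\end{thrm}

\begin{proof}
Combine Propositions \ref{p:criterion} and \ref{p:averaging} with the injectivity noted in Section 2.
\end{proof}

\begin{cor}\label{c:free}
Let $\G$ be as in Theorem \ref{t:free}. Every invariant subalgebra of $C(\G)$ or $\LI$ is the range of an $h$-preserving conditional expectation. If $\HH\neq\G$, then every $C^*$-algebra between $C(\G/\HH)$ and $C(\G)$ is simple, and $L^\infty(\G/\HH)'\cap\LI=\C1$.
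\end{cor}

\begin{proof}
The expectation is $E_\HH$. Let $\HH\neq\G$, so that $\M^\HH$ has the averaging property. A non-zero closed ideal of an intermediate $C^*$-algebra is a closed $C(\G/\HH)$-bimodule containing some $b^*b\neq0$. It therefore contains the non-zero scalar $h(b^*b)1$. If $y\in\LI$ commutes with $N=L^\infty(\G/\HH)$, then $\{(a,ay)\mid a\in N\}$ is a closed $N$-bimodule containing $(1,y)$. It therefore contains $(1,h(y)1)$, so $y$ is a scalar.
\end{proof}

\begin{remark}\label{r:open}
The excluded case of Theorem \ref{t:free} is a true exception: the center of $L(\Z_2*\Z_2)$ is invariant and is not generated by a subgroup. We expect that conditions (a) and (b) can be dropped from Theorem \ref{t:Kac}, but we have not proved this. By Proposition \ref{p:amenable} and the proof of Theorem \ref{t:Kac}, a counterexample $N$ would have to be such that neither $N$ nor $N'\cap\LI$ has an amenable direct summand. Our arguments also leave open the $C^*$-algebraic version of Corollary \ref{c:examples}.
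\end{remark}

\begin{thebibliography}{99}

\bibitem{AHO} T. Amrutam, Y. Hartman and H. Oppelmayer,
\emph{On the amenable subalgebras of group von Neumann algebras}.
J. Funct. Anal. {\bf 288}(2025). arXiv:2309.10494.

\bibitem{AJ1} T. Amrutam and Y. Jiang,
\emph{On invariant von Neumann subalgebras rigidity property}.
J. Funct. Anal. {\bf 284}(2023). arXiv:2205.10700.

\bibitem{AJ2} T. Amrutam and Y. Jiang,
\emph{Invariant $C^*$-subalgebras of the reduced group $C^*$-algebra}.
arXiv:2503.09548.

\bibitem{AKP} T. Amrutam, M. Klisse and M. Pagliero,
\emph{Inner $C^*$-selfless groups}.
arXiv:2610.40198.

\bibitem{ASV} B. Anderson-Sackaney and R. Vergnioux,
\emph{$C^*$-simplicity and boundary actions of discrete quantum groups}.
arXiv:2411.05178.

\bibitem{Ba} T. Banica,
\emph{Le groupe quantique compact libre $U(n)$}.
Comm. Math. Phys. {\bf 190}(1997), 143--172.

\bibitem{Br} M. Brannan,
\emph{Reduced operator algebras of trace-preserving quantum automorphism groups}.
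Doc. Math. {\bf 18}(2013), 1349--1402.

\bibitem{CD} I. Chifan and S. Das,
\emph{Rigidity results for von Neumann algebras arising from mixing extensions of profinite actions of groups on probability spaces}.
Math. Ann. {\bf 378}(2020), 907--950.

\bibitem{CDS} I. Chifan, S. Das and B. Sun,
\emph{Invariant subalgebras of von Neumann algebras arising from negatively curved groups}.
J. Funct. Anal. {\bf 285}(2023). arXiv:2207.13775.

\bibitem{Co} A. Connes,
\emph{Classification of injective factors}.
Ann. of Math. (2) {\bf 104}(1976), 73--115.

\bibitem{DJ} A. Dudko and Y. Jiang,
\emph{A character approach to the ISR property}.
arXiv:2410.14517.

\bibitem{JZ} Y. Jiang and X. Zhou,
\emph{An example of an infinite amenable group with the ISR property}.
arXiv:2312.08061.

\bibitem{KP} M. Kalantar and N. Panagopoulos,
\emph{On invariant subalgebras of group $C^*$ and von Neumann algebras}.
Ergodic Theory Dynam. Systems {\bf 43}(2023). arXiv:2108.02928.

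\bibitem{NT} S. Neshveyev and L. Tuset,
\emph{Compact Quantum Groups and Their Representation Categories}.
Cours Sp\'ecialis\'es 20, Soci\'et\'e Math\'ematique de France, Paris, 2013.

\bibitem{Oz} N. Ozawa,
\emph{Solid von Neumann algebras}.
Acta Math. {\bf 192}(2004), 111--117.

\bibitem{Po} R.~T. Powers,
\emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}.
Duke Math. J. {\bf 42}(1975), 151--156.

\bibitem{Ta} M. Takeuchi,
\emph{Relative Hopf modules---equivalences and freeness criteria}.
J. Algebra {\bf 60}(1979), 452--471.

\bibitem{To} R. Tomatsu,
\emph{A characterization of right coideals of quotient type and its application to classification of Poisson boundaries}.
Comm. Math. Phys. {\bf 275}(2007), 271--296.

\bibitem{VV} S. Vaes and R. Vergnioux,
\emph{The boundary of universal discrete quantum groups, exactness, and factoriality}.
Duke Math. J. {\bf 140}(2007), 35--84.

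\bibitem{Wa} S. Wang,
\emph{Free products of compact quantum groups}.
Comm. Math. Phys. {\bf 167}(1995), 671--692.

\bibitem{Wo} S.~L. Woronowicz,
\emph{Compact matrix pseudogroups}.
Comm. Math. Phys. {\bf 111}(1987), 613--665.

\end{thebibliography}
\end{document}
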